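\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,dm}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the entropy inequality]
{A short proof of the Agler--McCarthy entropy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agler and McCarthy conjectured, and Lei and Zhang proved, that $1+z^n$ has the
least entropy among non-constant polynomials with all zeros on the unit circle.
We give a short proof of this theorem, including its equality cases. The main
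step writes the excess in the polar derivative inequality of Lei and Zhang as a
positively weighted variance of the partial sums of the polynomial. The only
tools are calculus and the mean value property, and multiple zeros need no
separate treatment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Krzy\.z conjecture}
Write $\D$ for the open unit disk, $\T$ for its boundary, and $m$ for normalized
arc length on $\T$. The entropy problem treated here comes from a coefficient
problem posed in \cite{Krz68}.

\begin{conj}[Krzy\.z]\label{conj:K}
If $f(z)=\sum_{k\ge0}\widehat f(k)z^k$ is holomorphic and $0<|f|<1$ in $\D$,
then $|\widehat f(n)|\le2/e$ for all $n\ge1$. The bound is attained only by
$\alpha\exp\bigl((\zeta z^n-1)/(\zeta z^n+1)\bigr)$ with $\alpha,\zeta\in\T$.
\end{conj}

The history of the cases $n\le5$ can be found in \cite{MSUV15}. Recent preprints
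treat $n=6$ \cite{Wik26}, $n=7$ \cite{Xie26}, and general $n$ \cite{Zha26b}.
All three rely on the inequality that we now describe.

\subsection{The Agler--McCarthy programme}
If $f$ maximizes $|\widehat f(n)|$, then the Herglotz measure of $-\log f$
consists of at most $n$ atoms. Agler and McCarthy
\cite[Theorem~1.8]{AM21} reduced Conjecture~\ref{conj:K} to two assertions. One
is that the number of atoms is exactly $n$. The other is the following.

\begin{conj}[Agler--McCarthy]\label{conj:AM}
If a polynomial $p$ of degree $n\ge1$ vanishes only on $\T$ and
$\int_\T|p|^2\dd=1$, then
\[
\int_\T|p|^2\log|p|^2\dd\ge1-\log2 .
\]
The minimizers are the polynomials $\zeta(\omega+z^n)/\sqrt2$ with
$\zeta,\omega\in\T$.
\end{conj}

Agler and McCarthy settled a special case \cite[Section~9]{AM21}, and we know of
two proofs in general. The first, by Lei and Zhang \cite{LZ26}, expands
$|1+w|^2\log|1+w|^2$ in a Fourier series and substitutes a finite Blaschke
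product for $w$. The resulting moments are bounded by a weighted contraction
principle for Schur functions. The second is contained in Zhang's proof
\cite{Zha26a} of Baernstein's more general conjecture on $L^r$ means. At the
exponent $2$ it uses a Fourier expansion, a recurrence between boundary moments
and area moments, and coefficient estimates for a kernel. Both proofs assume at
first that the zeros are simple, and then pass to a limit.

\subsection{Main result}
We give a simpler proof of the full homogeneous statement
\cite[Theorem~1.3]{LZ26}. Its case $N=1$ is Conjecture~\ref{conj:AM}.

\begin{thm}[Lei--Zhang]\label{thm:main}
Suppose that $p$ is a polynomial of degree $n\ge1$ which vanishes only on $\T$,
and let $N=\int_\T|p|^2\dd$. Then
\begin{equation}\label{eq:main}
\int_\T|p|^2\log|p|^2\dd\ge N\Bigl(1+\log\frac N2\Bigr).
\end{equation}
The two sides agree exactly when $p(z)=c(\omega+z^n)$ for some $c\ne0$ and
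$\omega\in\T$.
\end{thm}

We keep the splitting
\begin{equation}\label{eq:split}
\int_\T|p|^2\log|p|^2\dd
=\int_\T|p|^2\log|q|^2\dd+\int_\T|p|^2\log\Bigl|\frac pq\Bigr|^2\dd,
\qquad q=p-\frac{zp'}n .
\end{equation}
A splitting of this type, together with the estimate of its first term, is due to
Agler and McCarthy \cite[Section~9]{AM21}. The choice of $q$ is due to Lei and
Zhang \cite{LZ26}.

The difficulty lies in the second term, and our contribution is an exact formula
for it. The polynomial $q$ is the Fej\'er mean of the partial sums
$s_0,\dots,s_{n-1}$ of $p$, and we show that
\[
\int_\T|p|^2\log\Bigl|\frac pq\Bigr|^2\dd
=N+\frac1n\sum_{k=0}^{n-1}\int_\T|s_k-q|^2\re\psi\dd .
\]
Here $\psi$ comes from the integral remainder in Taylor's formula for the
logarithm, and its real part is positive by inspection. The formula gives the
lower bound and the equality cases at once. It replaces the Fourier expansions,
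the moment estimates and the limiting arguments of the earlier proofs, and it
needs no self-inversive normalization.

Two earlier ideas are close to this one. Truncated Taylor series enter the
contraction principle \cite[Lemma~4.2]{LZ26}, whose role is taken here by
Lemma~\ref{lem:variance}. A representation of the second term by the real part of
a holomorphic kernel, with a different kernel and an area integral, appears in
\cite[Section~3]{Zha26a}. No result of these papers is assumed below.

\subsection*{Organization of the paper}
Section~\ref{s:2} fixes the notation. Sections~\ref{s:3} and~\ref{s:4} handle the
two terms of \eqref{eq:split}, and Section~\ref{s:5} adds them.

\section{The polar factor}\label{s:2}

Throughout,
\[
p(z)=\sum_{j=0}^na_jz^j=a_n\prod_{\nu=1}^n(z-\tau_\nu),
\qquad a_n\neq0,\quad |\tau_\nu|=1,
\]
where the $\tau_\nu$ may repeat. Let $Z=\{\tau_1,\dots,\tau_n\}$. Pointwise
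statements on $\T$ are understood to hold off this finite set. Put
\[
u=\frac{zp'}{np}=\frac1n\sum_{\nu=1}^n\frac z{z-\tau_\nu},
\qquad q=p-\frac{zp'}n=(1-u)p .
\]
Since $p$ and $q$ are nonzero polynomials, $\log|p|$ and $\log|q|$ are
integrable on $\T$. The next lemma is the classical computation behind
Laguerre's theorem on polar derivatives.

\begin{lem}\label{lem:u}
We have $\re u\le\frac12$ on $\overline\D\setminus Z$, with equality on
$\T\setminus Z$. Hence, for $0\le t\le1$, the function $1/(1-tu)$ has positive
real part and modulus at most $2$ on $\overline\D\setminus Z$.
\end{lem}

\begin{proof}
Average the identity
\[
2\re\frac z{z-\tau_\nu}=1-\frac{1-|z|^2}{|z-\tau_\nu|^2}
\]
over $\nu$. This gives the first assertion, and so $\re(1-tu)\ge\frac12$.
\end{proof}

Call a function \emph{admissible} if it is holomorphic in $\D$, and bounded and
continuous on $\overline\D\setminus Z$. By dominated convergence, an admissible
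$F$ has the mean value property $\int_\T F\dd=F(0)$.

\section{The Jensen term}\label{s:3}

The following is the estimate of \cite[Section~9]{AM21} and
\cite[Proposition~3.1]{LZ26}, arranged so that multiple zeros are allowed.

\begin{prop}\label{prop:jensen}
We have
\begin{equation}\label{eq:jensen}
\int_\T|p|^2\log|q|^2\dd\ge N\log\frac N2 .
\end{equation}
\end{prop}

\begin{proof}
On $\T$ we have $2\re(1-u)=1$, so $|p/q|^2=|1-u|^{-2}=2\re\frac1{1-u}$. The
function $1/(1-u)$ is admissible and equals $1$ at the origin. Therefore
$\int_\T|p/q|^2\dd=2$, and $\log x\ge1-1/x$ gives
\[
\int_\T|p|^2\log\frac{2|q|^2}N\dd
\ge N-\frac N2\int_\T\Bigl|\frac pq\Bigr|^2\dd=0 .\qedhere
\]
\end{proof}

\section{The sharp polar derivative term}\label{s:4}

Let $s_k(z)=\sum_{j=0}^ka_jz^j$. Comparing coefficients shows that
\[
q=\sum_{j=0}^{n-1}\frac{n-j}na_jz^j=\frac1n\sum_{k=0}^{n-1}s_k .
\]
Thus $q$ is the mean of $s_0,\dots,s_{n-1}$. Their variance is
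\[
V=\frac1n\sum_{k=0}^{n-1}|s_k-q|^2=\frac1n\sum_{k=0}^{n-1}|s_k|^2-|q|^2 .
\]

\begin{lem}\label{lem:variance}
For every admissible $F$,
\[
\int_\T F\,(p-q)\bar q\dd=\int_\T F\,V\dd .
\]
\end{lem}

\begin{proof}
On $\T$,
\[
(p-q)\bar q-V
=p\bar q-\frac1n\sum_{k=0}^{n-1}|s_k|^2
=\frac1n\sum_{k=0}^{n-1}(p-s_k)\overline{s_k}
=\frac1n\sum_{k=0}^{n-1}\ \sum_{i\le k<j}a_j\overline{a_i}\,z^{j-i}.
\]
The last expression is a polynomial in $z$ that vanishes at the origin. Multiply
it by $F$ and apply the mean value property.
\end{proof}

Now define
\[
\psi=\int_0^1\frac{2t}{1-tu}\,dt .
\]
By Lemma~\ref{lem:u}, $\psi$ is admissible and $\re\psi>0$ on $\T\setminus Z$.

\begin{thm}\label{thm:polar}
We have
\begin{equation}\label{eq:polar}
\int_\T|p|^2\log\Bigl|\frac pq\Bigr|^2\dd=N+\int_\T V\re\psi\dd .
\end{equation}
\end{thm}

\begin{proof}
Work on $\T$, where $u+\bar u=1$. Integrating
\[
-\frac d{dt}\log|1-tu|^2=\re\frac{2u}{1-tu}
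=1+\re\Bigl(u^2\,\frac{2t}{1-tu}\Bigr)
\]
over $0\le t\le1$ gives $\log|p/q|^2=1+\re(u^2\psi)$. Also $p-q=up$ and
$q=\bar up$, so that $u^2|p|^2=(p-q)\bar q$. Hence
\[
|p|^2\log\Bigl|\frac pq\Bigr|^2=|p|^2+\re\bigl(\psi\,(p-q)\bar q\bigr).
\]
Integrate over $\T$ and use Lemma~\ref{lem:variance} with $F=\psi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:5}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding \eqref{eq:jensen} and \eqref{eq:polar}, we obtain
\begin{equation}\label{eq:strong}
\int_\T|p|^2\log|p|^2\dd\ge N\Bigl(1+\log\frac N2\Bigr)+\int_\T V\re\psi\dd .
\end{equation}
Since $V\ge0$ and $\re\psi>0$, this proves \eqref{eq:main}.

Equality in \eqref{eq:main} forces $V=0$ on $\T$. Then $s_{n-1}=q=s_0$, so
$p=a_0+a_nz^n$. The product of the zeros is unimodular, so $|a_0|=|a_n|$, and $p$
has the stated form.

Conversely, let $p=c(\omega+z^n)$. Then $s_0=\dots=s_{n-1}=q=c\omega$. Thus
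$|q|^2=N/2$, which makes \eqref{eq:jensen} an equality, and $V=0$. So equality
holds in \eqref{eq:main}.
\end{proof}

\begin{rem}
The remainder term in \cite[(6.1)]{LZ26} is not needed for
Theorem~\ref{thm:main}, but it can also be recovered from \eqref{eq:strong}, by
the telescoping sum used there. Let $n\ge2$. Lemma~\ref{lem:variance} with $F=1$
gives
\[
\Gamma:=\int_\T V\dd=\sum_{j=1}^{n-1}\frac{j(n-j)}{n^2}|a_j|^2 .
\]
The function $r=u/(1-u)$ is admissible, with $|r|\le1$ and $r(0)=0$. In terms of
$r$,
\[
\psi=1+\int_0^1\frac{2t^2r}{1+(1-t)r}\,dt
=1+\sum_{j\ge1}\frac{4(-1)^{j-1}}{j(j+1)(j+2)}\,r^j ,
\]
and the series converges uniformly. Each $s_k-q$ contains only the powers
$z,\dots,z^{n-1}$, so $V$ is a trigonometric polynomial of degree at most $n-2$.
Hence $\int_\T r^jV\dd$ vanishes for $j\ge n-1$, and its modulus is at most
$\Gamma$ for every $j$. It follows that
\[
\int_\T V\re\psi\dd
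\ge\Gamma\Bigl(1-\sum_{j=1}^{n-2}\frac4{j(j+1)(j+2)}\Bigr)
=\frac{2\Gamma}{n(n-1)} .
\]
\end{rem}

\end{document}
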